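\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{umain}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}
\title[Non-Hyperoctahedral Easy Quantum Groups]{Non-Hyperoctahedral Easy Quantum Groups:\\ Fusion Rules and Isomorphism Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem for the non-hyperoctahedral unitary easy quantum groups of dimension at least six. Each of them is determined, among all unitary easy quantum groups, by its fusion rules and the dimensions of its representations. Two of them are isomorphic exactly if their Mang--Weber parameters differ by a multiplier or if they appear in a short explicit list. In every dimension $N\geq2$ we also describe these quantum groups by graph wreath products and find their irreducible representations and fusion rules.
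\end{abstract}
\maketitle

\section{Introduction}

A compact quantum group can be specified by its intertwiners \cite{Wo88}. Banica and Speicher \cite{BS09} used the linear maps attached to set partitions for this purpose. The two-colored version of their construction \cite{FW16,TW17} turns a category $\mc C$ of two-colored partitions and a dimension $N$ into a \emph{unitary easy quantum group} $G_N(\mc C)$ lying between $S_N$ and $U_N^+$.

Much work has gone into listing the categories \cite{TW18,Gr18,MW20,MW21}. Mang and Weber \cite{MWI,MWII} treated the \emph{non-hyperoctahedral} ones, which fall into three cases $\mc O$, $\mc B$ and $\mc S$. They showed that the parameters of such a category consist of a type, which we call real, complex or twisted, two integers $m,k\geq0$, and a symmetric $m$-periodic set $X\subseteq\Z$ governing the crossings (see Section~\ref{sec:reminder}).

A list of categories does not yet classify the quantum groups. Different categories can give isomorphic ones, as in $B_N^+\cong O_{N-1}^+$ \cite{Ra12}, and Mang \cite{Ma22} points out how little is known about which of them are new. We answer this question for the non-hyperoctahedral class.

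\begin{umain}[Theorem~\ref{thm:main}]
Let $\mc C$ be non-hyperoctahedral and $N\geq6$. Let $\mc C'$ be any category of two-colored partitions and $N'\geq1$. For $G=G_N(\mc C)$ and $G'=G_{N'}(\mc C')$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $G$ and $G'$ are isomorphic.
\item $G$ and $G'$ are monoidally equivalent.
\item There is a bijection between their irreducible representations preserving fusion rules and dimensions.
\item $\mc C'$ is non-hyperoctahedral and, possibly after exchanging $G$ and $G'$, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $N=N'$, the two categories have the same case, type, $m$ and $k$, and $X=rX'+k\Z$ for an integer $r$ coprime to $k$.
\item $N=N'$, both categories are case $\mc B$, $X=X'=\emptyset$, $\mc C$ is twisted, $\mc C'$ is real, $m'=2m$, and $k=k'$ is an odd multiple of $2m$.
\item $N=N'+1$, and $\mc C$ is case $\mc B$ with $m=1$, either complex with $k=1$ or real with $k$ odd. The category $\mc C'$ consists of the pairings with neutral blocks, respectively the pairings with total color sum in $2k\Z$. It contains all of these if $X=\Z$ and the noncrossing ones if $X=\emptyset$.
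\end{enumerate}
\end{enumerate}
\end{umain}

For $k=0$, condition (a) means $r=\pm1$ and hence $\mc C=\mc C'$. The quantum groups in (c) are $U_{N'}$, $U_{N'}^+$, $O_{N'}\times\Z_k$ and $O_{N'}^+\times\Z_k$. The theorem makes no claim when both categories are hyperoctahedral.

The proof rests on an explicit description valid for all $N\geq2$. In cases $\mc B$ and $\mc S$ the quantum group is a graph wreath product of a classical or free symmetric, orthogonal or unitary group over a circulant graph. In case $\mc O$ it is a quotient of such a product (Theorem~\ref{thm:structure}). This yields the irreducible representations and fusion rules (Theorem~\ref{thm:irr}). The remaining steps read the parameters back from the fusion ring.

The closest earlier result is due to Mang \cite[Chapter~3]{Ma22}, who wrote the easy quantum groups between $U_N$ and $U_N^+$ as quotients of wreath graph products. Theorem~\ref{thm:structure} extends his description. Crossed product models for half-liberations go back to \cite{BD13}, and partitions with prescribed crossings were related to partial commutation in \cite{SW19}. Some of the isomorphisms in (b) and (c) are known from \cite{Ra12,We13,TW17,Gr18}. Fusion rules were obtained for noncrossing categories in \cite{FW16} and for $O_N^*$ in \cite{BV10}. That the parameters determine the category is the statement announced by Mang and Weber in \cite{MWII} for the later parts of their series. We need it, and Theorem~\ref{thm:structure} includes a short proof.

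\section{Reminder on Categories and their Parameters}\label{sec:reminder}

By rotation, a category is determined by its partitions without upper points. Unless stated otherwise we work with those. A partition $p$ is then a color word $\varepsilon\in\{\pm1\}^r$ together with a decomposition of $\{1,\dots,r\}$ into blocks. Let $T_p\in(\mathbb C^N)^{\otimes r}$ be the sum of the $e_{x_1}\otimes\dots\otimes e_{x_r}$ over all multi-indices constant on the blocks. For fixed $\varepsilon$ these vectors are linearly independent if $N\geq r$.

We write tensor products of representations by juxtaposition. For a matrix $u$ put $\bar u=(u_{xy}^*)$, $u^+=u$, $u^-=\bar u$ and $u^\varepsilon=u^{\varepsilon_1}\cdots u^{\varepsilon_r}$.

\begin{definition}
$\Pol(G_N(\mc C))$ is the universal $*$-algebra generated by the entries of an $N\times N$ matrix $u$ such that $u$ and $\bar u$ are unitary and $T_p$ is fixed by $u^\varepsilon$ for each $p\in\mc C$ with colors $\varepsilon$.
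\end{definition}

By Tannaka--Krein duality these $T_p$ span all fixed vectors of $u^\varepsilon$, and the spaces of fixed vectors determine the quantum group.

Consider the two singletons colored $(+,-)$ and the four-block colored $(+,-,+,-)$. A category is \emph{case $\mc O$} if it contains neither partition, \emph{case $\mc B$} if it contains only the first, \emph{case $\mc S$} if it contains both, and \emph{hyperoctahedral} otherwise. Blocks have size two in case $\mc O$ and at most two in case $\mc B$. In cases $\mc B$ and $\mc S$, disconnecting a point from its block does not lead out of the category. If the four-block is present, the same holds for connecting neighbors of opposite colors \cite[Section~4]{MWII}.

\begin{definition}
Put $s_0=0$ and $s_t=\varepsilon_1+\dots+\varepsilon_t$. The \emph{height} of the point $t$ is $h_t=\min(s_{t-1},s_t)$, and the \emph{total color sum} is $\Sigma(p)=s_r$. The \emph{color distance} from $t$ to $t'$ is $h_{t'}-h_t$ if $t<t'$ and $h_{t'}-h_t+\Sigma(p)$ if $t>t'$.
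\end{definition}

Thus $\varepsilon$ is a walk on $\Z$ whose $t$-th step crosses the edge $\{h_t,h_t+1\}$. For a category $\mc C$, let $\Sigma$ be the set of all total color sums. Let $L$ and $K$ be the sets of color distances between cyclically subsequent legs of a block with equal and with opposite colors, respectively. Let $X$ be the set of color distances between legs of crossing blocks.

\begin{theorem}[{\cite[Theorem~9.1]{MWII}}]\label{thm:MW}
If $\mc C$ is non-hyperoctahedral, there are integers $m,k\geq0$ with $\Sigma=k\Z\subseteq K$ and $X=-X=X+m\Z$ such that $(L,K)$ has one of three types:
\[
\text{real: }(m\Z,m\Z),\qquad\text{complex: }(\emptyset,m\Z),\qquad\text{twisted: }(m+2m\Z,2m\Z),
\]
where $m\geq1$ in the twisted type. Case $\mc S$ is always real. In case $\mc O$ one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $m\geq1$, and $\mc C$ is real with $X=\Z$ and $k\in2m\Z$, or complex with $X=\Z$ and $k=0$, or twisted with $X=\Z$ or $X=\Z\setminus m\Z$.
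\item $m=0$, and $M=\{1,2,\dots\}\setminus X$ is closed under addition. If $\mc C$ is real, then $0\in X$.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $Q$ denote the case, type, $m$, $k$ and $X$ of $\mc C$. Let $\mc R_Q$ be the set of partitions $p$ with the block sizes allowed by the case and with $\Sigma(p)\in k\Z$ that satisfy the following conditions. The heights of two legs of a block differ by an element of $L$ if their colors agree, and by an element of $K$ otherwise. The heights of legs of crossing blocks differ by an element of $X$.
\end{definition}

Theorem~\ref{thm:MW} gives $\mc C\subseteq\mc R_Q$.

\section{Tools: Graph Wreath Products}

Put $n=N$ in case $\mc O$ and $n=N-1$ in cases $\mc B$ and $\mc S$. We write $\Z_k=\Z/k\Z$, so that $\Z_0=\Z$.

\begin{definition}
If $0\in X$, the \emph{vertex group} $H$ is $S_{n+1}$ in case $\mc S$. In the other cases it is $O_n$ for the real type and $U_n$ for the other types. If $0\notin X$, then $H$ is the free version $S_{n+1}^+$, $O_n^+$ or $U_n^+$. Let $v$ be the standard $n$-dimensional representation of $H$.

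Let $\Pol(W)$ be the universal $*$-algebra generated by $\Pol(H)$ and a unitary $z$ subject to the following relations, in which $v_h=z^hvz^{-h}$:
\begin{enumerate}[label=(W\arabic*)]
\item $z^k=1$;
\item $v_m=\bar v$ in the twisted type and $v_m=v$ otherwise;
\item the entries of $v$ commute with those of $v_d$ and $\bar v_d$ for all $d\in X$.
\end{enumerate}
Declaring $z$ group-like makes $W$ a compact quantum group.
\end{definition}

Call distinct elements of $\Z_m$ \emph{adjacent} if their difference lies in $X$. Let $P$ be the graph product \cite{CF17} of copies of $H$ over this graph, with $v_h$ generating the copy at the vertex $h$. The shift $\alpha(v_h)=v_{h+1}$ is an automorphism of $P$, and $\alpha^k=\mathrm{id}$ because $k\in K$. Comparing universal properties gives $\Pol(W)=\Pol(P)\rtimes_\alpha\Z_k$.

A \emph{letter} is a nontrivial irreducible representation of one of the copies of $H$. A word of letters is \emph{reduced} if any two letters at the same vertex are separated by a letter at a different, non-adjacent vertex. By \cite{CF17}, the reduced words are irreducible and exhaust the irreducible representations of $P$. Two of them are equivalent exactly if they differ by swaps of neighboring letters at adjacent vertices, since otherwise their coefficients are orthogonal in the graph product Hilbert space. Hence the irreducible representations of $W$ are the $xz^j$, with $x$ a reduced word and $j\in\Z_k$. We call $j$ the \emph{degree}.

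Products are computed by the rule $xz^i\,yz^j=x\,\alpha^i(y)\,z^{i+j}$ and the following recursion.
\begin{quote}
$(\mathrm F)$ If a word is not reduced, use swaps to bring two letters at the same vertex next to each other. Decompose their product in $H$ and omit trivial letters.
\end{quote}

\begin{lemma}\label{lem:moments}
In any graph product, let $x_1,\dots,x_r$ be representations of vertex groups. The multiplicity of $1$ in $x_1\cdots x_r$ depends only on which of the vertices are equal or adjacent, and on the multiplicities of $1$ in the products $x_{t_1}\cdots x_{t_s}$, $t_1<\dots<t_s$, of factors at a common vertex.
\end{lemma}
\begin{proof}
Write each factor as a multiple of $1$ plus an element without trivial summand, and expand. A nonempty reduced word in elements of the second sort does not contain $1$. A non-reduced word is shortened by multiplying two factors at one vertex, and we repeat the procedure. Each element arising in this way is an integer combination of the products in the statement.
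\end{proof}

\begin{notation}
Let $n\geq5$. One-dimensional representations are called \emph{invertible}. Those of $H$ form a group $D$, which is $\Z_2$ for $S_{n+1}$ and $O_n$, is $\Z$ for $U_n$, and is trivial for free $H$. Those of $W$ form the group $\Lambda=A\rtimes\Z_k$, where $A$ is the graph product of the copies of $D$.

Let $H^0$ be $A_{n+1}$, $SO_n$ or $SU_n$ if $H$ is classical, and $H^0=H$ otherwise. Replacing $H$ by $H^0$ defines a quantum subgroup $W^0\subseteq W$.
\end{notation}

Restriction to $W^0$ makes the elements of $A$ trivial and keeps $v$ irreducible. A non-invertible letter restricts to a representation without trivial summand, because for classical $H$ the subgroup $H^0$ is normal with abelian quotient.

We use the fusion rules of $O_n^+$, $U_n^+$ and $S_{n+1}^+$ from \cite{Ba96,Ba97,Ba99}. We also use the following standard facts for $n\geq5$; see \cite{Ras77} for the symmetric groups. A non-invertible irreducible representation of $H$ has dimension at least $n$. Those of dimension $n$ are the products of $v^\pm$ with invertibles, together with their images under the outer automorphism if $H=S_6$. Neither $S_{n+1}$ nor $S_{n+1}^+$ has an irreducible representation of dimension $n+1$.

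\section{Step~1: The Quantum Groups}

\begin{theorem}\label{thm:structure}
Let $\mc C$ be non-hyperoctahedral and $N\geq2$. Then $\mc C=\mc R_Q$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item In cases $\mc B$ and $\mc S$ we have $G_N(\mc C)\cong W$ with $u\cong z\oplus vz$.
\item In case $\mc O$, $\Pol(G_N(\mc C))$ is the Hopf $*$-subalgebra of $\Pol(W)$ generated by $u=vz$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Choose a real orthonormal basis beginning with a multiple of the vector $\xi=\sum_xe_x$. In this basis, matrices $1\oplus v$ correspond to matrices $a$ whose row and column sums are $1$. We state the relations of $W$ in terms of $a$ and $a_h=z^haz^{-h}$. In case $\mc S$, the relations of $S_N^+$ say that $a$ is a magic unitary.

\emph{The relations of $W$ hold in $G_N(\mc C)$.} The projection onto $\mathbb C\xi$ commutes with $u$. So all row and column sums of $u$ equal one group-like unitary $z$. Put $a=uz^{-1}$. Then $a$ and $\bar a$ are unitary with row and column sums $1$, and
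\begin{equation}\label{eq:walk}
u^\varepsilon=a_{h_1}^{\varepsilon_1}\cdots a_{h_r}^{\varepsilon_r}\,z^{s_r}.
\end{equation}
When writing out that $T_p$ is fixed by \eqref{eq:walk}, a singleton contributes a row sum. It can therefore be omitted together with its factor.

Disconnecting all points of a partition with total color sum $k$ gives (W1). So the factor $z^{s_r}$ is trivial for every $p\in\mc C$.

Next take two legs of a block at color distance $d\in L\cup K$. Rotate the first leg to the front and disconnect all other points. Then $\sum_xe_x\otimes e_x$ is fixed by the product $bc$ of the two remaining factors. As $b$ is unitary, this means $c=\bar b$. Hence $a_d=a$ for $d\in K$ and $a_d=\bar a$ for $d\in L$. This gives (W2), and $a=\bar a$ in the real type. In particular, the $*$-algebra generated by the entries of $a_h$ depends only on $h$ modulo $m$.

For $d\in X$, take crossing blocks with legs at distance $d$ and disconnect everything except two crossing pairs. The remaining factors are $b,c,\bar b,\bar c$, where the heights of $b$ and $c$ differ by $\pm d$ modulo $m$. The relation reads
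\[
\sum_{s,t}b_{xs}c_{yt}\,(c_{y't}b_{x's})^*=\delta_{xx'}\delta_{yy'}.
\]
The matrices $(b_{xs}c_{yt})$ and $(c_{yt}b_{xs})$ are both unitary, so they are equal. Thus the entries of $b$ commute with those of $c$, and then also with those of $c^{-1}=c^*$. This is (W3). For $d=0$ it says that the vertex group is classical.

In case $\mc S$, all legs of the four-block have height $0$. It yields $a_{xs}a_{xt}=0$ for $s\neq t$. Multiplying a row sum by $a_{xs}$ gives $a_{xs}^2=a_{xs}$, so $a$ is magic.

\emph{In $W$, the matrix $u=az$ fixes $T_p$ for every $p\in\mc R_Q$.} We use \eqref{eq:walk}, in which $z^{s_r}=1$. The factors belonging to one block are a single $a_h^\pm$, or a pair $b,\bar b$, or copies of one magic unitary. In each case their product fixes the vector of that block. Factors belonging to crossing blocks have commuting entries.

Choose a block $B$ for which $\max B-\min B$ is minimal. Any other block with a point between two legs of $B$ must cross $B$. So we can move the factors of $B$ next to each other and carry out the summation over the index of $B$. This removes $B$, and induction on the number of blocks finishes the argument.

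Since $\mc C\subseteq\mc R_Q$, we have obtained mutually inverse homomorphisms, and $G_N(\mc C)\cong W$. Moreover, for $p\in\mc R_Q$ the vector $T_p$ lies in the span of the $T_q$, $q\in\mc C$, for every $N\geq 2$. Taking $N$ large gives $p\in\mc C$.

(b) Let $\mc D$ consist of the two-row partitions obtained from members of $\mc C$ by cutting any number of pairs into two singletons each. It is closed under tensor products and involution. A composite of two cut pairings arises from the composite of the uncut ones by cutting the strings that pass through a cut. So $\mc D$ is a category. It is case $\mc B$, it has the same sets $\Sigma,L,K,X$ as $\mc C$, and its pairings are exactly the members of $\mc C$. Applying (a) to $\mc D$ gives $\mc C=\mc R_Q$ and $W\cong G_{N+1}(\mc D)$.

The fixed vectors of $(vz)^\varepsilon$ are obtained from those of $(z\oplus vz)^\varepsilon$ by projecting each tensor factor onto $\xi^\perp$. This annihilates $T_p$ if $p$ has a singleton. If $p$ is a pairing, it turns $T_p$ into the corresponding vector in dimension $N$. So $vz$ has the same fixed vectors as the fundamental representation of $G_N(\mc C)$.
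\end{proof}

\section{Step~2: The Irreducible Representations}

In case $\mc O$ we must determine which irreducible representations of $W$ occur in words in $u$ and $\bar u$. To a walk on $\Z$ attach the \emph{walk word} that has a factor $v_h$ for each step $h\to h+1$ and a factor $\bar v_h$ for each step $h+1\to h$. The words in $u,\bar u$ are the $wz^j$, where $w$ is a walk word from $0$ to $j$.

If $m\geq1$, the graph is complete. For $j\in\Z$, sort the word of the straight walk from $0$ to $j$ as $w_{j,0}\cdots w_{j,m-1}$, with $w_{j,h}$ at the vertex $h$.

If $m=0$, write $g\prec h$ for $h-g\in M$. This is a partial order, and distinct vertices are adjacent exactly if they are incomparable. For $s,t\in\{0,1\}$, let $E^{st}$ be the set of irreducible constituents of the words of walks in $\{0,1\}$ from $s$ to $t$. For $U_n$ and $O_n$ these are the representations on which each scalar matrix $\lambda\in H$ acts by $\lambda^{t-s}$. For $U_n^+$ they are those labeled by alternating words of length congruent to $t-s$ modulo $2$ which, unless empty, begin with $v$ if $s=0$ and with $\bar v$ if $s=1$.

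\begin{definition}
Let $m=0$. A \emph{state} is a map $\sigma\colon\Z\to\{0,1\}$. Let $\sigma_j$ be the indicator function of $\{h:h<j\}$. A letter $\rho$ at $h$ \emph{leads from $\sigma$ to $\sigma'$} if $\sigma=\sigma'$ away from $h$, if $\rho\in E^{\sigma(h)\sigma'(h)}$, and if $\sigma(g)=1$ for all $g\prec h$ and $\sigma(g)=0$ for all $g\succ h$. A word leads from one state to another if its letters do so in succession.
\end{definition}

\begin{theorem}\label{thm:irr}
Let $\mc C$ be non-hyperoctahedral and $N\geq2$. The irreducible representations of $G_N(\mc C)$ are the following representations of $W$, with fusion rules given by $(\mathrm F)$.
\begin{enumerate}[label=(\alph*)]
\item In cases $\mc B$ and $\mc S$: all $xz^j$ with $x$ reduced and $j\in\Z_k$.
\item In case $\mc O$ with $m\geq1$: all $\rho_0\cdots\rho_{m-1}z^j$ with $j\in\Z$, where each $\rho_h$ is an irreducible constituent of $(v_h\bar v_h)^rw_{j,h}$ for some $r\geq0$.
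\item In case $\mc O$ with $m=0$: all $xz^j$, where the reduced word $x$ leads from $\sigma_0$ to $\sigma_j$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Theorem~\ref{thm:structure}.

(b) We claim that the part at the vertex $h$ of any walk word from $0$ to $j$ is equivalent to $(v_h\bar v_h)^rw_{j,h}$ for some $r$. For classical $H$ this holds because its fusion rules are commutative. Otherwise the type is twisted, so that $v_{h+m}=\bar v_h$. Then, for $0\leq h<m$, the factors which any walk starting at $0$ produces at $h$ alternate and begin with $v_h$. This proves the claim. Conversely, $v_h\bar v_h$ is contained in $u^{h+1}\bar u^{h+1}$, so all the listed representations occur.

(c) A walk word from $0$ to $j$ leads from $\sigma_0$ to $\sigma_j$. This property survives swaps of letters at incomparable vertices. It also survives the replacement of two neighboring letters at one vertex by a constituent of their product, and the omission of trivial letters. So $(\mathrm F)$ produces only the listed words.

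Conversely, let $\rho_1\cdots\rho_r$ lead from $\sigma_0$ to $\sigma_j$. Choose $a<b$ such that $0$, $j$ and all vertices involved lie strictly between them. Call a state \emph{admissible} if it lies between $\sigma_a$ and $\sigma_b$ and its support is downward closed for $\prec$. By induction, all intermediate states are admissible. For admissible $\sigma\leq\tau$, let $v[\sigma,\tau]$ be the product of the $v_h$ with $\sigma(h)\neq\tau(h)$, in increasing order of $h$. All orderings compatible with $\prec$ give equivalent products. Hence $v[\sigma,\tau]\,v[\tau,\upsilon]\cong v[\sigma,\upsilon]$. Put $y_\sigma=v[\sigma_a,\sigma]$.

Let a letter $\rho$ at $h$ lead from $\sigma$ to $\sigma'$. Put $c=h+\sigma(h)$, $c'=h+\sigma'(h)$, $\tau=\max(\sigma,\sigma_c)$ and $\tau'=\max(\sigma',\sigma_{c'})$. The states $\sigma$ and $\sigma_c$ agree at $h$ and at all vertices comparable with $h$. Therefore
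\[
x=v[\sigma,\tau]=v[\sigma',\tau']\qquad\text{and}\qquad x'=v[\sigma_c,\tau]=v[\sigma_{c'},\tau']
\]
commute with $\rho$. With $w=v[\sigma_{c'},\sigma_b]\cong x'\,v[\tau',\sigma_b]$ we get
\[
y_\sigma\rho\,\bar y_{\sigma'}\subseteq y_\sigma\rho\,x\bar x\,\bar y_{\sigma'}\cong y_\tau\rho\,\bar y_{\tau'}\cong y_{\sigma_c}\rho\,x'\bar x'\,\bar y_{\sigma_{c'}}\subseteq y_{\sigma_c}\rho\,w\bar w\,\bar y_{\sigma_{c'}}.
\]
Since $\rho$ is contained in a walk word from $c$ to $c'$, the last term is contained in a walk word from $a$ to $a$. Multiply these inclusions for $\rho_1,\dots,\rho_r$. Then multiply by $\bar y_{\sigma_0}$ on the left and by $y_{\sigma_j}$ on the right. As $1\subseteq\bar yy$ for every $y\neq0$, the word $\rho_1\cdots\rho_r$ is contained in a walk word from $0$ to $j$.
\end{proof}

\section{Step~3: First Invariants of the Fusion Ring}

From now on $G=G_N(\mc C)$ is non-hyperoctahedral with $n\geq5$. Let $R(G)\subseteq R(W)$ be its fusion ring. A \emph{fusion subring} is the span of a nonempty set of irreducibles closed under conjugates and under constituents of products. The one generated by $x$ is written $\langle x\rangle$. We fix a unitary easy quantum group $G'$ and an isomorphism $\varphi\colon R(G')\to R(G)$ preserving irreducibles and dimensions. Data belonging to $G'$ carry a prime.

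\begin{definition}
An \emph{atom} is a fusion subring which is minimal among those containing a non-invertible irreducible.
\end{definition}

\begin{lemma}\label{lem:atoms}
The atoms of $R(W)$ are the conjugates of $\mc A=\langle v\bar v\rangle$ and $\mc A^*=\langle\bar vv\rangle$ by elements of $\Lambda$. We have $\mc A=\mc A^*$ unless $H=U_n^+$.
\end{lemma}
\begin{proof}
We first show that $\langle\rho\bar\rho\rangle$ contains $\mc A$ or $\mc A^*$ for each non-invertible irreducible $\rho$ of $H$. For free $H$ this is read off from the fusion rules. For classical $H$, the kernel of $\rho\bar\rho$ cannot contain the perfect group $H^0$, since $\rho$ would then factor through the abelian group $H/H^0$. A closed normal subgroup not containing $H^0$ is central, and the center is the kernel of $v\bar v$. Hence $\mc A\subseteq\langle\rho\bar\rho\rangle$.

For $H=U_n^+$ neither of $\mc A$ and $\mc A^*$ contains the other, and otherwise they are equal. So both are atoms.

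Now write a non-invertible irreducible of $W$ as $x=\chi\rho y$, where $\rho$ is its first non-invertible letter and $\chi\in A$. Then $x\bar x$ contains $\chi\rho\bar\rho\chi^{-1}$. So $\langle x\rangle$ contains one of the listed subrings.
\end{proof}

\begin{lemma}\label{lem:H}
The category $\mc C'$ is non-hyperoctahedral.
\end{lemma}
\begin{proof}
Suppose it is hyperoctahedral. Then $u'$ is irreducible and generates $R(G')$. So it is non-invertible, and $N'\geq n\geq5$. The four-block cuts out of $u'\bar u'$ the subrepresentation $b=(u'_{xy}u'^{*}_{xy})$ on the span of the $e_x\otimes e_x$. The fixed vectors of its powers are compressions of vectors $T_p$, and these are again vectors of partitions. So $b$ generates an orthogonal easy quantum group. Its category contains the singleton and, by connecting neighbors in $\mc C'$, the four-block. By \cite{BCS10} this quantum group is $S_{N'}$ or $S_{N'}^+$. In particular $G'$ has an irreducible of dimension $N'-1>1$, so $N'-1\geq5$. Hence $\varphi\langle b\rangle$ is an atom of $R(W)$ isomorphic to $R(S_{N'})$ or $R(S_{N'}^+)$.

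For $H=O_n$ or $U_n$ the atoms are infinite, and the dimensions of the constituents of $x^r$ grow polynomially in $r$ for each $x$ in an atom. This excludes both possibilities. For the other $H$, compare the least dimensions of non-invertible irreducibles in the atoms. We find that either $\mc C$ is case $\mc S$ and $N'=n+1$, or $H\in\{O_n^+,U_n^+\}$ and $N'=n^2$.

In the first case, the irreducible $\varphi(u')$ has dimension $n+1<n^2$. It thus has exactly one non-invertible letter, and this letter has dimension $n+1$. No such letter exists.

In the second case, consider the $\Z_2$-grading of $R(W)$ in which $v$ is odd and $z$ is even. The dimension of an irreducible of $W$ is a product of dimensions $d_1=n$, $d_2=n^2-1$, $d_3=n^3-2n,\dots$ of irreducibles of $O_n^+$, and its parity is that of the sum of the indices. The number $n^2$ arises only as $d_1d_1$. So $\varphi(u')$ is even. It cannot generate $R(G)$, which contains the odd element $vz$.
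\end{proof}

\begin{lemma}\label{lem:kind}
We have $n'=n$. Moreover, $H'=H$ or $\{H,H'\}=\{O_n^+,U_n^+\}$.
\end{lemma}
\begin{proof}
If $n'\leq4$, then $R(G')$ is generated by irreducibles of dimension at most $4$. Their images are invertible, which is impossible as $vz\in R(G)$. So $n'\geq5$, and both $n$ and $n'$ equal the least dimension of a non-invertible irreducible.

An $n$-dimensional irreducible $w$ of $W$ has exactly one non-invertible letter $\rho$, and $w\bar w$ is conjugate to $\rho\bar\rho$ under $\Lambda$. For $S_{n+1}$ this product has four constituents. For $S_{n+1}^+$ and $O_n$ it has three, and one of them has dimension $n$ only for $S_{n+1}^+$. For $U_n$, $O_n^+$ and $U_n^+$ it has two. The square of the nontrivial one has three constituents for $O_n^+$ and $U_n^+$, and more than three for $U_n$.
\end{proof}

\section{Step~4: Cases $\mc B$ and $\mc S$}

In this section neither category is case $\mc O$. Then $G=W$ and $G'=W'$, and by Lemma~\ref{lem:kind} the cases agree and $N=N'$. Conditions (a) and (b) refer to the Main Theorem.

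\begin{proposition}\label{prop:iso}
Each of the conditions (a) and (b) implies $W\cong W'$.
\end{proposition}
\begin{proof}
Under (a), the pair $(v,z^r)$ satisfies the relations of $W'$. For (W2), note that $r$ is odd in the twisted type. An inverse of $r$ modulo $k$ gives the inverse homomorphism.

Under (b), the element $z^{2m}$ is central in both algebras. Put $e=k/2$, so that $z^{2e}=1$ and $e\equiv m$ modulo $2m$. The twisted relation (W2) then says $z^evz^{-e}=\bar v$. This holds exactly if $w=vz^e$ satisfies $\bar w=w$. So $(v',z')\mapsto(vz^e,z)$ defines an isomorphism.
\end{proof}

\begin{proposition}\label{prop:free}
If $H$ is free, then (a) or (b) holds, up to exchanging $G$ and $G'$.
\end{proposition}
\begin{proof}
Here $\Lambda=\langle z\rangle\cong\Z_k$. So $k=k'$ and $\varphi(z')=z^r$ with $r$ coprime to $k$. Join two distinct atoms if they commute elementwise. This happens exactly if they sit at adjacent vertices. By Lemma~\ref{lem:atoms}, conjugation by $z$ acts on the resulting graph as follows.
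\begin{itemize}
\item In the real type there is one orbit, a copy of $\Z_m$.
\item In the twisted type there is one orbit, a copy of $\Z_{2m}$, since $z^m\mc Az^{-m}=\mc A^*$.
\item In the complex type there are two orbits, both copies of $\Z_m$.
\end{itemize}
Within an orbit, $z$ acts by adding $1$, and two atoms are joined exactly if their difference lies in $X$. Hence $X=rX'+k\Z$. If the types agree, then $m=m'$ and (a) holds. Otherwise we may assume that $\mc C$ is twisted, $\mc C'$ is real and $m'=2m$.

In this situation $\varphi(v')$ is self-conjugate and $n$-dimensional. Write it as $v_az^e$. Its conjugate is $\bar v_{a-e}z^{-e}$. So $e\equiv m$ modulo $2m$ and $2e\in k\Z$. As $2m$ divides $k$, it follows that $k$ is an odd multiple of $2m$.

Suppose $d\in X'$. Applying $\varphi$ to $v'v'_d=v'_dv'$ gives $v_a\bar v_{a+rd}=v_{a+rd}\bar v_a$. The two vertices are distinct because $rd\in X$ and $0\notin X$. Comparing the letters at $a$ yields $v_a=\bar v_a$, which is false. So $X=X'=\emptyset$, and (b) holds.
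\end{proof}

\begin{proposition}\label{prop:classical}
If $H$ is classical, then (a) holds.
\end{proposition}
\begin{proof}
Define the \emph{vertex} of the atom $\chi\mc A\chi^{-1}$ as $\deg\chi$ modulo $m$. This is well defined, because it is the vertex at which the non-invertible irreducibles of the atom sit after restriction to $W^0$. In particular, an element of $\Lambda$ normalizing an atom has degree divisible by $m$. Put $\mc E=\varphi(\mc A')$ and $\chi=\varphi(z')$, and let $r\in\Z$ represent $\deg\chi$.

\emph{The parameter $m$.} The group $\Lambda'$ is generated by $z'$ and by the copy of $D$ at the vertex $0$, which commutes with $\mc A'$. So $r$ generates $\Z_m$. Since $z'^{m'}$ normalizes $\mc A'$, the number $m$ divides $m'r$ and hence $m'$. By symmetry $m=m'$. Thus $\varphi$ multiplies degrees by $r$ modulo $m$, and $\varphi^{-1}$ multiplies them by the inverse of $r$.

\emph{The set $X$.} Let $d\in X'\setminus m\Z$. Then $\mc E$ commutes with $\chi^d\mc E\chi^{-d}$, and their vertices differ by $rd\not\equiv0$. Restrict a non-invertible irreducible of each atom to $W^0$. We obtain commuting representations without trivial summands at these two vertices. So the vertices are adjacent, that is, $rd\in X$. Both $X$ and $X'$ contain $m\Z$. By symmetry, $X=rX'+m\Z$.

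\emph{The type.} This is in question only for $H=U_n$, where each atom is a copy of $R(PU_n)$. In the twisted type, $z^m$ normalizes $\mc A$ and acts on it by taking conjugate representations, which is nontrivial. In the complex type, an element of $\Lambda$ normalizing an atom has degree in $m\Z$ and therefore acts trivially after restriction to $W^0$. Restriction is injective on atoms, so the action itself is trivial. Hence the types agree.

\emph{The parameter $k$.} The abelianization of $\Lambda$ is $\Z\times\Z_k$ in the complex type and $\Z_2\times\Z_k$ otherwise. So $k=k'$.

\emph{The multiplier.} If $k>0$, every unit modulo $m$ lifts to a unit modulo $k$, and (a) follows. Let $k=0$. If $m=0$, then $r=\pm1$. If $X=\Z$, then $X'=\Z$. In the remaining case, no vertex is adjacent to all others, so $A$ has trivial center \cite{Gre90}. If $\gamma z^j$ with $\gamma\in A$ is central in $\Lambda$, then $z^j$ acts trivially on the abelianization of $A$. This forces $j\in K$ and then $\gamma=1$. So the center of $\Lambda$ is the infinite cyclic group generated by $z^c$, where $K=c\Z$. The same holds for $\Lambda'$. Hence $\chi^c=z^{\pm c}$ and $r=\pm1$.
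\end{proof}

\section{Step~5: Case $\mc O$}

\begin{proposition}\label{prop:O}
If both categories are case $\mc O$, then $\mc C=\mc C'$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:structure} it suffices to compare the parameters. The irreducible $w=\varphi(u')$ has dimension $n$, so its restriction to $W^0$ has the form $v_a^\pm z^e$. Since $w$ generates $R(G)$, its degree $e$ generates $\Z_k$ and hence $\Z_m$.

The restriction of $w^d$ has letters at $a,a+e,\dots,a+(d-1)e$. So $w^d$ is irreducible for $d\leq m$, and for all $d$ if $m=0$. On the other hand, if $m'\geq1$, then $u'^{m'+1}$ has two factors at the same vertex of a complete graph and is reducible. So $m'\geq1$ implies $1\leq m\leq m'$. By symmetry $m=m'$.

\textbf{Case 1: $m\geq1$.} By Theorem~\ref{thm:MW} and Lemma~\ref{lem:kind} we have $X=X'$, and the types agree unless $H=U_n$. Suppose $\mc C$ is complex and $\mc C'$ is twisted. Then $u'^{2m}$ contains $z'^{2m}$. So $R(G)$ has an invertible element of degree $\pm2m$.

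Consider an invertible $\rho_0\cdots\rho_{m-1}z^j$ in Theorem~\ref{thm:irr}(b). Each $\rho_h$ is a power of the determinant. So the length of each $w_{j,h}$ is divisible by $n$. These lengths differ by at most one and add up to $|j|$. Hence $j\in nm\Z$, which contradicts $j=\pm2m$. So the types agree.

In the complex type, $k=k'=0$. In the other types, $k'\in2m\Z$ and $u'^{k'}$ contains $z'^{k'}=1$. So $k$ divides $k'e$ and hence $k'$. By symmetry $k=k'$.

\textbf{Case 2: $m=0$.} Now $k=k'=0$ and $e=\pm1$. Theorem~\ref{thm:MW} and Lemma~\ref{lem:kind} show that the types agree and that $0\in X$ if and only if $0\in X'$. It remains to prove $M=M'$. For $d\geq1$ let $\mu_d$ be the multiplicity of $1$ in
\[
(u^{d+1}\bar u^{d+1})^2=(v_0\cdots v_d\,\bar v_d\cdots\bar v_0)^2.
\]

We claim that $\mu_d=\mu'_d$. Restriction can only increase the multiplicity of $1$. So $\mu'_d$ is at most the multiplicity of $1$ in the representation $(b_0\cdots b_d\,\bar b_d\cdots\bar b_0)^2$ of $W^0$, where $b_t=v^\pm_{a+te}$. The map $t\mapsto a+te$ is an automorphism of the graph, and each vertex carries four factors. Since $n\geq5$, the groups $H$ and $H^0$ have the same fixed vectors in products of at most four factors $v^\pm$. By Lemma~\ref{lem:moments}, this multiplicity equals $\mu_d$. So $\mu'_d\leq\mu_d$, and the claim follows by symmetry.

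The color word of $(u^{d+1}\bar u^{d+1})^2$ has four points at each height $0,\dots,d$. A partition in $\mc C$ with these colors pairs only points of equal height. The vectors of the three pairings of four points are linearly independent, and so are their tensor products. Hence $\mu_d$ is the number of partitions in $\mc C$ with these colors.

Suppose $M\neq M'$. Let $d$ be the least element of the symmetric difference, say $d\in M\setminus M'$. By Theorem~\ref{thm:structure}, every partition counted by $\mu_d$ lies in $\mc C'$. Put
\[
J=\{d\}\cup\{t:0\leq t<d,\ d-t\in M'\},
\]
so that $0\notin J$. Pair the four points of height $t$ as $(14)(23)$ if $t\in J$, and as $(12)(34)$ otherwise. For $t<t'$, the points of these two heights occur in the order $t,t',t',t,t,t',t',t$. So blocks of heights $t$ and $t'$ cross exactly if $t\notin J$ and $t'\in J$. In that case $t'-t\notin M'$, because $M'$ is closed under addition. The pairing therefore belongs to $\mc R_{Q'}=\mc C'$. It does not belong to $\mc C$, since blocks of heights $0$ and $d$ cross. Hence $\mu_d<\mu'_d$, a contradiction.
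\end{proof}

\begin{proposition}\label{prop:BO}
Condition (c) of the Main Theorem implies $G\cong G'$. Conversely, if $\mc C$ is case $\mc B$, $\mc C'$ is case $\mc O$ and $\varphi$ exists, then (c) holds.
\end{proposition}
\begin{proof}
Under (c) we have $G=H\times\Z_k$. In the complex type, $k=1$ and $G$ is $U_n$ or $U_n^+$. Their categories consist of all, respectively the noncrossing, pairings with neutral blocks. In the real type, $vz$ generates $G$, because $k$ is odd and $z^2\subseteq(vz)^2$. The fixed vectors of $(vz)^\varepsilon$ are those of the corresponding power of $v$ if the total color sum lies in $k\Z$, and there are none otherwise. They are thus spanned by all, respectively the noncrossing, pairings with total color sum in $2k\Z$. So $G\cong G'$.

For the converse, put $B=\Z_2$ in the real type and $B=\Z$ otherwise. The ring $R(H)$ is graded by $B$, with $v$ in degree one. So $R(W)$ is graded by the group
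\[
\Delta=\Bigl(\bigoplus_{h\in\Z_m}B\Bigr)\rtimes\Z_k,
\]
and every element of $\Delta$ occurs as a degree. The single irreducible $\varphi(u')$ generates $R(W)$, so $\Delta$ is cyclic. If $m\neq1$ or the type is twisted, $\Delta$ is not even abelian. Hence $\Delta=B\times\Z_k$, with $k=1$ in the complex type and $k$ odd in the real type. By the first part, $G\cong G_n(\mc C'')$ for the case $\mc O$ category $\mc C''$ named in (c). Lemma~\ref{lem:kind} and Proposition~\ref{prop:O} give $N'=n$ and $\mc C'=\mc C''$.
\end{proof}

\section{Step~6: Synthesis}

\begin{theorem}\label{thm:main}
Statements (i)--(iv) of the Main Theorem are equivalent.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). Easy quantum groups are of Kac type, so dimensions agree with categorical dimensions. Hence (ii) implies (iii).

Assume (iii). As $N\geq6$, we have $n\geq5$. By Lemmata~\ref{lem:H} and~\ref{lem:kind}, $\mc C'$ is non-hyperoctahedral, $n'=n$, and either both categories are case $\mc S$ or neither is. If neither is case $\mc O$, Propositions~\ref{prop:free} and~\ref{prop:classical} give (a) or (b). If both are, Proposition~\ref{prop:O} gives (a) with $r=1$. If exactly one is, Proposition~\ref{prop:BO} gives (c).

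Assume (iv). In case $\mc O$, condition (a) forces $X=X'$ by Theorem~\ref{thm:MW}, and hence $\mc C=\mc C'$ by Theorem~\ref{thm:structure}. In all other situations, (i) follows from Propositions~\ref{prop:iso} and~\ref{prop:BO}.
\end{proof}

\begin{corollary}
For $N\geq6$, distinct non-hyperoctahedral categories with $k=0$ give monoidally inequivalent quantum groups in dimension $N$. There are continuum many of these.
\end{corollary}
\begin{proof}
The first claim is the case $k=0$ of Theorem~\ref{thm:main}. For the second, take case $\mc S$ with $m=k=0$ and any symmetric $X\subseteq\Z$. Then $\mc R_Q$ is a category by \cite{MWI}. Each $d\in X$ occurs in a partition consisting of two crossing pairs and some singletons, so different sets $X$ give different categories.
\end{proof}

\begin{corollary}
For every non-hyperoctahedral $\mc C$ and every $N\geq2$, the von Neumann algebra $L^\infty(G_N(\mc C))$ has the Haagerup property.
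\end{corollary}
\begin{proof}
By Theorem~\ref{thm:structure} it embeds, preserving the trace, into $L^\infty(P)\rtimes\Z_k$. The algebra $L^\infty(H)$ has the Haagerup property \cite{Br12,Br13}. This property passes to graph products \cite{CF17}, to trace-preserving crossed products by amenable groups, and to subalgebras of finite von Neumann algebras \cite{Jo02}.
\end{proof}

\end{document}
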